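\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=.75in]{geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\bO{\overline{\Omega}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defn}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title{Global Existence and Regularity for the Cahn-Hilliard Reaction Model with Butler-Volmer Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cahn-Hilliard reaction model for a battery electrode particle combines a logarithmic free energy with a boundary flux that is exponential in the chemical potential. Solutions were known to exist for a short time, for regular and compatible data bounded away from the pure phases. We construct global strong solutions in dimensions $2$ and $3$ for every measurable initial concentration with values in $[0,1]$, with bounds independent of the data. In dimension $3$ they are smooth outside a closed set of times of zero $1/4$-dimensional Hausdorff measure. In dimension $2$ they are smooth for all positive times. For regular data, uniqueness holds up to the first singular time, and hence globally in dimension $2$.
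\end{abstract}

\section{Introduction}

In electrode materials such as lithium iron phosphate, the lithium stored in a particle separates into a rich phase and a poor phase. The separation is driven by an electrochemical reaction at the surface of the particle. A theory of charging should therefore allow for long times, for realistic reaction rates, and for particles which are initially empty or full.

We consider the Cahn-Hilliard reaction (CHR) model of Bazant and collaborators (see \cite{Bazant}, \cite{SCB}, \cite{ZB}) for the concentration $c$ and the chemical potential $\mu$,
\begin{equation}\label{pde:CHR}
\left\{\begin{aligned}
&\partial_t c=\Delta\mu &&\text{in }\Omega\times(0,\infty),\\
&\mu=-\Delta c+f'(c) &&\text{in }\Omega\times(0,\infty),\\
&\partial_\nu c=0 &&\text{on }\partial\Omega\times(0,\infty),\\
&\partial_\nu\mu=R(c,\mu) &&\text{on }\partial\Omega\times(0,\infty),\\
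&c(0)=c_0 &&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
The free energy density and the Butler-Volmer reaction rate are
\begin{align}
f(s)&:=\omega s(1-s)+\theta\big(s\log s+(1-s)\log(1-s)\big), && s\in[0,1],\label{def:f}\\
R(s,r)&:=ae^{-\beta r}-b\,s\,e^{\beta r}, && s\in[0,1],\ r\in\R,\label{def:R}
\end{align}
with arbitrary $\omega,\theta,a,b,\beta>0$. In physical notation, $\theta=KT_{\rm abs}$, $a=k_{\rm ins}e^{\beta\mu_e}$, and $b=k_{\rm ext}e^{-\beta\mu_e}$.

The case $R\equiv0$ is the classical Cahn-Hilliard equation with logarithmic potential, for which global weak solutions go back to Elliott and Luckhaus \cite{EL}. Their smoothness depends on whether $c$ stays separated from $0$ and $1$. In dimension $2$, Miranville and Zelik proved separation for all positive times \cite{MZ} (see also \cite{GGG}, \cite{GGM}). In dimension $3$, separation is known for almost every time and for large times (see \cite{AW}, \cite{GKW}, \cite{MZ}). It is also known for relaxed versions of the equation (see \cite{CGGGR} and references therein). For the equation itself, separation at all positive times is a long-standing open problem (see, e.g., \cite{SW}).

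Less is known for the CHR model. Kraus and Roggensack found a generalized gradient structure which incorporates the boundary condition, and used it to construct weak solutions of a viscous variant \cite{KR}. Stinson removed the viscosity; as explained in \cite{Stinson}, both results need $R$ to grow polynomially. A sharp interface limit was studied by Laux and Stinson \cite{LS}. For (\ref{def:f}) and (\ref{def:R}), the only existence theorem we know is due to Stinson \cite[Theorem 1.1]{Stinson}. It gives a solution in the anisotropic Sobolev space $H^{6,1+1/2}(\Omega\times(0,T))$ for a short time $T=T(c_0)$, provided that $c_0\in H^4(\Omega)$ satisfies both boundary conditions and $\epsilon<c_0<1-\epsilon$. The question of removing the last hypothesis is raised there.

We remove the restriction on time together with all of these hypotheses on $c_0$. Our main result is the following (see Definition \ref{def:strong} for strong solutions, which satisfy the equations and boundary conditions pointwise almost everywhere).

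\begin{thm}\label{thm:main}
Let $\Omega\subset\R^N$, $N\in\{2,3\}$, be open and bounded with smooth boundary, and let $f$ and $R$ be given by (\ref{def:f}) and (\ref{def:R}). For every measurable $c_0:\Omega\to[0,1]$, the CHR model (\ref{pde:CHR}) has a global strong solution $(c,\mu)$ with the following properties.
\begin{enumerate}
\item[(i)] There is a constant $C$, independent of $c_0$, such that for all $t>0$
\begin{equation}\label{bdd:main}
\|\mu(t)\|_{H^1(\Omega)}^2+\|c(t)\|_{W^{2,6}(\Omega)}^2+\int_t^{t+1}\!\!\int_\Omega\Big(|\nabla\partial_tc|^2+\frac{|\partial_tc|^2}{c(1-c)}\Big)\leq C(1+t^{-3/2}).
\end{equation}
\item[(ii)] There is a relatively closed set $S\subset(0,\infty)$ such that $0<c<1$ and $c,\mu$ are of class $C^\infty$ on $\bO\times((0,\infty)\setminus S)$. If $N=3$, then
\[
\mathcal H^{1/4}(S)=0.
\]
If $N=2$, then $S=\emptyset$, and for each $t_0>0$ there is $\epsilon>0$, independent of $c_0$, such that $\epsilon\leq c\leq1-\epsilon$ on $\bO\times[t_0,\infty)$.
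\item[(iii)] If $c_0\in H^1(\Omega)$, then $c\in C([0,\infty);H^1(\Omega))$. If
\begin{equation}\label{ass:regular}
c_0\in H^3(\Omega),\quad\Delta c_0\in L^\infty(\Omega),\quad\partial_\nu c_0=0,\quad 0<c_0<1\text{ on }\bO,
\end{equation}
then $T_*:=\inf S\in(0,\infty]$, and every global strong solution in $C([0,\infty);H^1(\Omega))$ with datum $c_0$ coincides with $c$ on $[0,T_*)$.
\end{enumerate}
\end{thm}

In particular, for $N=2$ and data as in (\ref{ass:regular}), there is a unique global solution, and it is smooth for $t>0$. For $N=3$ we do not prove that $S$ is empty; this is the counterpart of the open problem mentioned above. We also make no claim of uniqueness beyond $T_*$ or for rough data.

\begin{remark}
The data of \cite{Stinson} satisfy (\ref{ass:regular}). By Proposition \ref{prop:stability}, the solution constructed there agrees with ours for as long as it is separated from $0$ and $1$, so Theorem \ref{thm:main} continues it to all times. The short-time argument of \cite{Stinson} also covers general smooth $f$ and $R$, whereas ours uses their structure.
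\end{remark}

\begin{remark}
The proof of the partial regularity in (ii) applies to every global strong solution, and it applies when $R\equiv0$. Thus a strong solution of the classical three-dimensional Cahn-Hilliard equation is separated and smooth outside an $\mathcal H^{1/4}$-null set of times. We have not found this result in the literature. Its form is modeled on the theorem of Leray and Scheffer on singular times for the Navier-Stokes equations \cite{Leray}, \cite{Scheffer}.
\end{remark}

We describe the two main points of the proof. Write $w=\partial_tc$. As is usual for Cahn-Hilliard equations, we test with $\partial_t\mu$. Formally, this gives
\begin{equation}\label{eqn:formal}
\frac{d}{dt}\left[\frac12\int_\Omega|\nabla\mu|^2+\frac1\beta\int_{\partial\Omega}\big(ae^{-\beta\mu}+bce^{\beta\mu}\big)\right]+\int_\Omega\big(|\nabla w|^2+f''(c)w^2\big)=\frac b\beta\int_{\partial\Omega}e^{\beta\mu}w.
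\end{equation}
The boundary condition controls $ce^{\beta\mu}$, but the right-hand side contains $e^{\beta\mu}$, and we have no lower bound for $c$. The first point is that, up to shifts and a correction near $c=1$, the function $Q=(\mu^+)^2/(2c)$ satisfies
\[
\Delta Q\geq\frac{\mu^+}{c}(w+Q)\quad\text{in }\Omega,\qquad\partial_\nu Q\leq-b\mu^+e^{\beta\mu}\quad\text{on }\partial\Omega.
\]
Testing with $(w+Q)^+$ yields $b\int_{\partial\Omega}\mu^+e^{\beta\mu}w^+\leq\frac14\int_\Omega|\nabla w|^2$. Thanks to the extra factor $\mu^+$, the right-hand side of (\ref{eqn:formal}) can be absorbed. The second point is Lemma \ref{lem:step}. It says that $\|\mu\|_{L^\infty}$, once large, increases by at most a constant between two times at which a scale-invariant measure of the dissipation is small. Along a sequence of times approaching any $t_0$ outside an $\mathcal H^{1/4}$-null set, $\|\mu\|_{L^\infty}$ then grows too slowly for $c(t_0)$ to touch $0$ or $1$.

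The paper is organized as follows. Section \ref{sec:prelim} contains definitions and elliptic and parabolic estimates. In Section \ref{sec:existence} we construct global solutions by time discretization. In Section \ref{sec:separated} we show that separated solutions are unique and smooth, and in Section \ref{sec:proof} we estimate $S$ and finish the proof of Theorem \ref{thm:main}. The estimate for the boundary term, Theorem \ref{thm:boundary}, is proved in Section \ref{sec:apriori}.

\section{Preliminaries}\label{sec:prelim}

After fixing notation, we define strong solutions in Subsection \ref{subsec:strong}. Subsection \ref{subsec:elliptic} collects estimates at a fixed time, and Subsection \ref{subsec:parabolic} recalls the linear parabolic theory we need.

\subsection{Notation}
Treating components separately, we assume that $\Omega$ is connected. We write $\Gamma:=\partial\Omega$, $\nu$ for the outward normal, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $u^\pm:=\max\{\pm u,0\}$. Function spaces are taken over $\Omega$ unless indicated, and $H^{-1}$ is the dual of $H^1_0$. Unless stated otherwise, $C$ depends only on $\Omega,\omega,\theta,a,b,\beta$, and further dependence is shown by subscripts. A function $c\in C(\bO)$ is \emph{separated} if $0<c<1$ on $\bO$.

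The convex part of $f$ is $F(s):=f(s)-\omega s(1-s)$, so that
\[
F'(s)=\theta\log\frac{s}{1-s},\qquad F''(s)=\frac{\theta}{s(1-s)}\geq4\theta,\qquad|f'-F'|\leq\omega.
\]
We will use the elementary inequalities
\begin{align}
\min\{s,1-s\}&\geq\tfrac12e^{-|F'(s)|/\theta},\label{bdd:minF}\\
\operatorname{sgn}(r)R(s,r)&\leq(a+b)e^{-\beta|r|}.\label{bdd:sign}
\end{align}
We fix $\chi\in C^\infty(\bO)$ with $\chi\geq\omega$ in $\Omega$ and $\partial_\nu\chi=a+b$ on $\Gamma$, and we define
\[
I[c]:=\int_\Omega\Big(f(c)+\frac12|\nabla c|^2\Big),\qquad\Psi(c,\mu):=1+\frac12\|\nabla\mu\|_2^2+\frac1\beta\int_\Gamma\big(ae^{-\beta\mu}+bce^{\beta\mu}\big).
\]
The use of a convex functional such as $\Psi(c,\cdot)$ to encode the boundary condition is due to \cite{KR}. Finally, since $\|\Delta\mu\|_{H^{-1}}\leq\|\nabla\mu\|_2$, Ehrling's lemma gives, for $\mu\in H^3$ and $\lambda>0$,
\begin{equation}\label{bdd:ehrling}
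\|\Delta\mu\|_2^2\leq\lambda\|\nabla\Delta\mu\|_2^2+C_\lambda\|\nabla\mu\|_2^2.
\end{equation}

\subsection{Strong Solutions}\label{subsec:strong}

\begin{defn}\label{def:strong}
A pair $(c,\mu)$ is a \emph{strong solution} on a compact interval $J$ if $0<c<1$ a.e.,
\[
c\in L^\infty(J;W^{2,6})\cap H^1(J;H^1),\quad\mu\in L^\infty(J;H^1),\quad D:=\int_\Omega\big(|\nabla\partial_tc|^2+F''(c)|\partial_tc|^2\big)\in L^1(J),
\]
and, for a.e.\ $t\in J$, we have $\mu(t)\in H^2$ and the first four equations of (\ref{pde:CHR}) hold a.e.\ in $\Omega$ or on $\Gamma$. It is a \emph{global strong solution} with datum $c_0$ if it is a strong solution on every compact interval in $(0,\infty)$ and $c(t)\to c_0$ in $L^2$ as $t\to0$.
\end{defn}

We call $t$ a \emph{good time} if $D(t)<\infty$ and all the properties and bounds required for a.e.\ time hold at $t$. By interpolation, a strong solution satisfies $c\in C(J;C^1(\bO))$. Differentiating $\sqrt{c+\epsilon}$ and $\sqrt{1-c+\epsilon}$ in time and letting $\epsilon\to0$, we find for $t'<t$ that
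\begin{equation}\label{bdd:increments}
\|c(t)-c(t')\|_{H^1}+\big\|\sqrt{c(t)}-\sqrt{c(t')}\big\|_2+\big\|\sqrt{1-c(t)}-\sqrt{1-c(t')}\big\|_2\leq C\int_{t'}^tD^{1/2}.
\end{equation}

\subsection{Elliptic Estimates}\label{subsec:elliptic}

The first lemma is standard (see, e.g., \cite{AW}, \cite{GGM}).

\begin{lem}\label{lem:Lp}
Suppose $c\in H^2$, $0<c<1$ a.e., $\partial_\nu c=0$, and $\mu:=-\Delta c+f'(c)\in L^p$ with $2\leq p\leq\infty$. Then $\|F'(c)\|_p\leq\|\mu\|_p+\omega|\Omega|^{1/p}$. In particular, $\|c\|_{W^{2,6}}\leq C(1+\|\mu\|_{H^1})$, and $c$ is separated if $\mu$ is bounded.
\end{lem}
\begin{proof}
Let $\phi$ be the truncation of $F'(c)$ at the levels $\pm k$. For $p<\infty$, test with $|\phi|^{p-2}\phi$. This is a nondecreasing Lipschitz function of $c$, so the Laplacian contributes a nonnegative term. Apply H\"older's inequality, let $k\to\infty$, and then let $p\to\infty$ if needed. The last assertions follow from elliptic regularity and (\ref{bdd:minF}).
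\end{proof}

We call $(c,\mu)$ an \emph{admissible pair} if $c\in C^\infty(\bO)$ is separated, $\partial_\nu c=0$, and $\mu=-\Delta c+f'(c)$. Although mass is not conserved and $\Psi$ degenerates at $c=0$, the next lemma controls the mean of $\mu$.

\begin{lem}\label{lem:coercive}
Every admissible pair satisfies
\[
\|\nabla c\|_2^6+\|\Delta c\|_2^3+\|\mu\|_{H^1}^2+\|c\|_{W^{2,6}}^2\leq C\Psi(c,\mu).
\]
\end{lem}
\begin{proof}
Write $\Psi=\Psi(c,\mu)$. Testing the equation for $\mu$ with $-\Delta c$ gives $\|\Delta c\|_2^2\leq\|\nabla\mu\|_2\|\nabla c\|_2+2\omega\|\nabla c\|_2^2$. Also $\|\nabla c\|_2^2=-\int_\Omega c\Delta c\leq C\|\Delta c\|_2$. These two inequalities bound the first two terms.

By Poincar\'e's inequality and Lemma \ref{lem:Lp}, it remains to show that $|\int_\Gamma\mu|\leq C\Psi^{1/2}$. As $(r^\pm)^2\leq Ce^{\pm\beta r}$, we have $\|\mu^-\|_{H^1}\leq C\Psi^{1/2}$ and $\int_\Gamma c\mu\leq C\Psi^{1/2}$. So we only need an upper bound for $\int_\Gamma(1-c)\mu$. Testing with $1-c$, and using that $(1-s)f'(s)$ is bounded above, we obtain
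\begin{equation}\label{bdd:oneMinusC}
\|\nabla c\|_2^2+\int_\Omega(1-c)|\mu|\leq C+2\int_\Omega\mu^-\leq C\Psi^{1/2}.
\end{equation}
Let $X$ be a smooth vector field equal to $\nu$ on $\Gamma$. Rellich's identity reads
\[
\int_\Omega\mu\,X\cdot\nabla c=\int_\Gamma\Big(f(c)+\frac12|\nabla c|^2\Big)-\int_\Omega\Big(f(c)+\frac12|\nabla c|^2\Big)\operatorname{div}X+\int_\Omega\nabla c\cdot(\nabla X)\nabla c,
\]
and the right-hand side is at least $-C(1+\|\nabla c\|_2^2)$. Hence, by (\ref{bdd:oneMinusC}),
\[
\int_\Gamma(1-c)\mu=\int_\Omega(1-c)\operatorname{div}(\mu X)-\int_\Omega\mu\,X\cdot\nabla c\leq C\Psi^{1/2}.\qedhere
\]
\end{proof}

Let $P_r$ be the Neumann heat semigroup on $\Omega$. It is self-adjoint and preserves positivity and constants. Since $N\leq3$, it satisfies $\|P_rv\|_\infty\leq Cr^{-1/4}\|v\|_6$ for $0<r\leq1$ (see \cite{Davies}). The first part of the next lemma is Kato's inequality.

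\begin{lem}\label{lem:kato}
Let $u\in H^1$, $h\in L^6$, and $k\in L^1(\Gamma)$. Suppose that $-\Delta u=h$ and $\partial_\nu u=k$ weakly, with test functions in $H^1\cap L^\infty$. Then for $0\leq\phi\in H^1\cap L^\infty$,
\begin{equation}\label{bdd:kato}
\int_\Omega\nabla u^+\cdot\nabla\phi\leq\int_{\{u>0\}}h\phi+\int_{\Gamma\cap\{u>0\}}k\phi.
\end{equation}
If $k\leq0$ on $\Gamma\cap\{u>0\}$, then, with $H:=\|h\|_{L^6(\{u>0\})}$ and $0<r\leq1$,
\begin{equation}\label{bdd:meanValue}
u^+\leq P_ru^++Cr^{3/4}H\leq Cr^{-1/4}\|u^+\|_6+Cr^{3/4}H.
\end{equation}
\end{lem}
\begin{proof}
For (\ref{bdd:kato}), test with $\phi\min\{u^+/\epsilon,1\}$, drop the nonnegative term containing $|\nabla u|^2$, and let $\epsilon\to0$. For $0\leq\zeta\in C_c^\infty(\Omega)$, the sign of $k$ then gives
\[
-\frac d{dr}\int_\Omega\zeta P_ru^+=\int_\Omega\nabla u^+\cdot\nabla P_r\zeta\leq\int_\Omega\zeta P_r(h1_{\{u>0\}})\leq Cr^{-1/4}H\int_\Omega\zeta.
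\]
Integration in $r$ proves (\ref{bdd:meanValue}).
\end{proof}

\begin{cor}\label{cor:bounded}
Let $c\in W^{2,6}$ take values in $[0,1]$ and let $w\in L^6$. Suppose $\mu\in H^1$ satisfies $R(c,\mu)\in L^1(\Gamma)$ and solves $\Delta\mu=w$, $\partial_\nu\mu=R(c,\mu)$ weakly. Then $\mu\in W^{2,6}$, with norm bounded in terms of $\|c\|_{W^{2,6}}$, $\|\mu\|_{H^1}$, and $\|w\|_6$.
\end{cor}
\begin{proof}
By (\ref{bdd:sign}), estimate (\ref{bdd:meanValue}) applies to $u=\pm\mu-\chi$, so $\mu$ is bounded. Then $R(c,\mu)\in H^1$, and regularity for the Neumann problem gives $\mu\in H^2\subset W^{1,6}$. In turn $R(c,\mu)\in W^{1,6}$, and so $\mu\in W^{2,6}$.
\end{proof}

\subsection{Parabolic Regularity}\label{subsec:parabolic}

We write $C^{l,l/4}$ for the parabolic H\"older spaces associated with $\partial_t+\Delta^2$. The following is a case of Solonnikov's Schauder theory \cite{Solonnikov}. That theory provides a solution in the H\"older class, and the $L^2$ energy estimate identifies it with $u$.

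\begin{thm}\label{thm:schauder}
Let $l>4$ be a noninteger and $J=[t_1,t_2]$. Suppose $h\in C^{l-4,(l-4)/4}(\bO\times J)$ and $k\in C^{l-3,(l-3)/4}(\Gamma\times J)$ vanish for $t$ near $t_1$. If $u\in L^2(J;H^4)\cap H^1(J;L^2)$ satisfies
\[
\partial_tu+\Delta^2u=h,\qquad\partial_\nu u=0,\qquad\partial_\nu\Delta u=k,\qquad u(t_1)=0,
\]
then $u\in C^{l,l/4}(\bO\times J)$.
\end{thm}

\section{Time Discretization}\label{sec:existence}

In this section we construct global strong solutions. We rely on the following estimate for the right-hand side of (\ref{eqn:formal}), whose proof is postponed to Section \ref{sec:apriori}. Its constant does not depend on the distance of $c$ from $0$ and $1$.

\begin{thm}\label{thm:boundary}
Let $0\leq\varepsilon\leq1/2$, $0<\sigma\leq1$, and $\lambda>0$. Let $(c,\mu)$ be an admissible pair, and set $g:=\varepsilon+(1-\varepsilon)c$ and $w:=\Delta\mu$. If $\partial_\nu\mu\leq R(\sigma g,\mu)$ on $\Gamma$, then
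\[
\int_\Gamma e^{\beta\mu}w^+\leq\lambda\int_\Omega\Big(|\nabla w|^2+\frac{(w^-)^2}{1-c}\Big)+C_{\lambda,\sigma}\big(1+\|\mu\|_{H^1}^3\big),
\]
with $C_{\lambda,\sigma}$ independent of $\varepsilon$.
\end{thm}

Fix $0<\varepsilon\leq1/2$, a time step $\tau>0$, and, for now, an admissible pair $(c_0,\mu_0)$. With $g_n:=\varepsilon+(1-\varepsilon)c_n$, we look for admissible pairs $(c_n,\mu_n)$, $n\geq1$, such that
\begin{equation}\label{pde:scheme}
\left\{\begin{aligned}
&\Delta\mu_n=w_n:=(c_n-c_{n-1})/\tau&&\text{in }\Omega,\\
&\partial_\nu\mu_n=R_n:=R(g_{n-1},\mu_n)&&\text{on }\Gamma.
\end{aligned}\right.
\end{equation}

\begin{lem}
There is a sequence of admissible pairs satisfying (\ref{pde:scheme}).
\end{lem}
\begin{proof}
Suppose $c_{n-1}$ is given, and let $\mathcal K:=\{v\in C(\bO):0\leq v\leq1\}$. For $v\in\mathcal K$, consider
\[
\Delta\mu=(v-c_{n-1})/\tau,\qquad\partial_\nu\mu=R(g_{n-1},\mu).
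\]
Since $g_{n-1}\geq\varepsilon$, the functions $\pm(L-|x|^2/\tau)$ are an ordered pair of super- and subsolutions for large $L$, independently of $v$. Thus there is a bounded solution, which is unique because $R$ is strictly decreasing in its second argument. It is bounded in $H^1\cap L^\infty$, hence in $H^2$, uniformly in $v$. Next consider
\[
-\Delta c+F'(c)=\mu-\omega(1-2v),\qquad\partial_\nu c=0.
\]
Constants close to $0$ and $1$ are sub- and supersolutions. So there is a unique separated solution, which is separated and bounded in $H^2$ uniformly in $v$. By these bounds and uniqueness, $v\mapsto c$ is a continuous and compact map of $\mathcal K$ to itself. Schauder's theorem gives a fixed point. The spaces $H^k$, $k\geq2$, are stable under composition with smooth functions, so elliptic regularity shows inductively that the corresponding pair is smooth.
\end{proof}

The discrete counterparts of the quantities in (\ref{eqn:formal}) are
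\[
Y_n:=\Psi(g_n,\mu_n),\qquad D_n:=\int_\Omega\big(|\nabla w_n|^2+V_nw_n^2\big),\qquad V_n:=\int_0^1F''(c_{n-1}+r\tau w_n)\,dr.
\]
Since $c_n\leq g_n$, Lemma \ref{lem:coercive} holds for $(c_n,\mu_n)$ with $CY_n$ on the right-hand side.

\begin{prop}\label{prop:discrete}
Let $T>0$. If $\tau$ is sufficiently small, depending on $\varepsilon$, $T$, and $c_0$, then for $0<t=n\tau\leq T$,
\begin{gather}
I[c_n]-I[c_{n-1}]+\frac\tau2Y_n+\frac\tau2\int_\Gamma|\mu_nR_n|\leq C\tau,\label{bdd:first}\\
Y_n-Y_{n-1}+\frac\tau2D_n\leq C\tau Y_n^{3/2},\qquad Y_n\leq Y_{n-1}\exp(C\tau Y_n^{1/2}),\label{bdd:second}\\
Y_n+\tau\sum_{t<k\tau\leq\min\{t+2,T\}}\Big(D_k+\int_\Gamma|\mu_kR_k|\Big)\leq C(1+t^{-3/2}).\label{bdd:universal}
\end{gather}
Here $C$ is independent of $\varepsilon$, $\tau$, $T$, and $c_0$.
\end{prop}
\begin{proof}
We first derive two inequalities whose constants depend on a lower bound for $g_{n-1}/g_n$. We then remove this dependence, and finally the dependence on $c_0$.

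\medskip
\noindent\textbf{Step 1: Energy inequalities.} Suppose that $g_{n-1}\geq\sigma g_n$, with $0<\sigma\leq1$. Since $f''\geq-2\omega$,
\[
I[c_n]-I[c_{n-1}]\leq\tau\int_\Omega\mu_nw_n-\frac{\tau^2}2\|\nabla w_n\|_2^2+\omega\tau^2\|w_n\|_2^2\leq-\frac\tau2\|\nabla\mu_n\|_2^2+\tau\int_\Gamma\mu_nR_n,
\]
where we used (\ref{bdd:ehrling}) and took $\tau$ small. The functions $rR(s,r)$ and $\frac12rR(s,r)+\frac1\beta(ae^{-\beta r}+bse^{\beta r})$ are bounded above on $[0,1]\times\R$. Therefore
\[
rR(s,r)\leq C-\frac12|rR(s,r)|-\frac1\beta\big(ae^{-\beta r}+bse^{\beta r}\big).
\]
As $\Psi(g_{n-1},\mu_n)\geq\sigma Y_n$, we obtain
\begin{equation}\label{bdd:firstSigma}
I[c_n]-I[c_{n-1}]+\sigma\tau Y_n+\frac\tau2\int_\Gamma|\mu_nR_n|\leq C\tau.
\end{equation}

By (\ref{pde:scheme}), the derivative of the convex functional $\Psi(g_{n-1},\cdot)$ at $\mu_n$ is $-w_n$. Hence
\[
\Psi(g_{n-1},\mu_n)-Y_{n-1}\leq-\int_\Omega w_n(\mu_n-\mu_{n-1})=-\tau D_n+2\omega\tau\|w_n\|_2^2.
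\]
Since $g_n-g_{n-1}=(1-\varepsilon)\tau w_n$, this gives
\[
Y_n-Y_{n-1}+\tau D_n\leq2\omega\tau\|w_n\|_2^2+\frac{b\tau}\beta\int_\Gamma e^{\beta\mu_n}w_n^+.
\]
Where $w_n<0$ we have $c_{n-1}>c_n$, and so $V_n\geq\theta/(1-c_n)$. Also $\partial_\nu\mu_n\leq R(\sigma g_n,\mu_n)$. Thus Theorem \ref{thm:boundary}, (\ref{bdd:ehrling}), and Lemma \ref{lem:coercive} imply
\begin{equation}\label{bdd:secondSigma}
Y_n-Y_{n-1}+\frac\tau2D_n\leq C_\sigma\tau Y_n^{3/2}.
\end{equation}
If $C_\sigma\tau Y_n^{1/2}\leq1/2$, it follows that
\begin{equation}\label{bdd:expSigma}
Y_n\leq Y_{n-1}\exp(2C_\sigma\tau Y_n^{1/2}).
\end{equation}

\noindent\textbf{Step 2: Improving $\sigma$.} Let $K$ denote constants which may depend on $\varepsilon$, $T$, and $c_0$, but not on $\tau$. Step 1 always applies with $\sigma=\varepsilon$. Summing (\ref{bdd:firstSigma}) gives $\tau\sum_{n\tau\leq T}Y_n\leq K$, so $\tau Y_n^{1/2}\leq K\tau^{1/2}$. For small $\tau$ we may therefore iterate (\ref{bdd:expSigma}) to find $Y_n\leq K$. Consequently $\|c_n\|_{W^{2,6}}\leq K$ and $\|c_n-c_{n-1}\|_{H^{-1}}\leq K\tau$. As $W^{2,6}$ embeds compactly in $C^1(\bO)$,
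\[
\max_{n\tau\leq T}\|c_n-c_{n-1}\|_{C^1(\bO)}\to0\quad\text{as }\tau\to0.
\]
Thus, for sufficiently small $\tau\leq1/4$,
\begin{equation}\label{bdd:smallTau}
g_n\leq g_{n-1}+\varepsilon\leq2g_{n-1},\qquad|I[c_n]-I[c_{n-1}]|\leq1,\qquad Y_n\leq1/\tau.
\end{equation}
Step 1 now applies with $\sigma=1/2$ and gives (\ref{bdd:first}) and (\ref{bdd:second}).

\medskip
\noindent\textbf{Step 3: Bounds independent of the data.} Let $x_n:=1+I[c_n]-|\Omega|\min f\geq1$. By Lemma \ref{lem:coercive}, $x_n^3\leq CY_n$. So by (\ref{bdd:first}) there are $\kappa,x_*>0$, with the same dependence as $C$, such that $x_n\geq x_*$ implies $x_{n-1}-x_n\geq\kappa\tau x_n^3$. In that case $x_*\leq x_{n-1}\leq2x_n$ by (\ref{bdd:smallTau}), and
\[
x_n^{-2}-x_{n-1}^{-2}\geq2(x_{n-1}-x_n)x_{n-1}^{-3}\geq\kappa\tau/4.
\]
Backward induction gives $x_n^{-2}\geq\kappa t/4$. In either case,
\begin{equation}\label{bdd:energyDecay}
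x_n\leq C(1+t^{-1/2}).
\end{equation}

For $n\leq3$, the bound on $Y_n$ in (\ref{bdd:universal}) follows from (\ref{bdd:smallTau}). For $n\geq4$, let $h:=\min\{t,1\}/2$ and consider the indices $k$ with $t-h\leq k\tau\leq t$. There are at least $h/\tau$ of them, and all satisfy $(k-1)\tau\geq t/4$. Summing (\ref{bdd:first}) over these indices and using (\ref{bdd:energyDecay}), we get $\tau\sum Y_k\leq Ch^{-1/2}$. Hence one of them satisfies $Y_k\leq Ch^{-3/2}$, and $\tau\sum Y_k^{1/2}\leq Ch^{1/4}\leq C$. Iterating the second inequality in (\ref{bdd:second}) from that index gives $Y_n\leq Ch^{-3/2}$. The rest of (\ref{bdd:universal}) follows by summing (\ref{bdd:first}) and (\ref{bdd:second}), since $\tau\sum_{k>n}(k\tau)^{-9/4}\leq Ct^{-5/4}$.
\end{proof}

\begin{thm}\label{thm:existence}
For every measurable $c_0:\Omega\to[0,1]$ there is a global strong solution satisfying (\ref{bdd:main}). If $c_0\in H^1$, then $c\in C([0,\infty);H^1)$. If $c_0$ satisfies (\ref{ass:regular}), then $(c,\mu)$ is a strong solution on $[0,T]$ for every $T>0$.
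\end{thm}
\begin{proof}
For $j\geq3$, the function $c_0^j:=1/j+(1-2/j)P_{1/j}c_0$ defines an admissible pair. We run the scheme from $c_0^j$ with $\varepsilon=1/j$, $T=j$, and a step $\tau_j\leq1/j$ for which Proposition \ref{prop:discrete} holds. Let $c^j,\mu^j,w^j,R^j,V^j$ take the values $c_n,\mu_n,w_n,R_n,V_n$ on $((n-1)\tau_j,n\tau_j]$. Let $\hat c^j$ be the piecewise affine interpolant of the $c_n$, so that $\partial_t\hat c^j=w^j$.

\medskip
\noindent\textbf{Step 1: Compactness.} Let $J\subset(0,\infty)$ be a compact interval. By (\ref{bdd:universal}) and Lemma \ref{lem:coercive}, $\hat c^j$ is bounded in $L^\infty(J;W^{2,6})\cap H^1(J;H^1)$ for large $j$. Along a subsequence, and for every such $J$, we have $\hat c^j\to c$ in $C(J;C^1(\bO))$ and $w^j\rightharpoonup\partial_tc$ in $L^2(J;H^1)$. The functions $c^j$ and $c^j(\cdot-\tau_j)$ also converge uniformly to $c$.

Fix $t>0$. Since $F'(c^j(t))$ is bounded in $L^6$, Fatou's lemma gives $0<c(t)<1$ a.e., and $F'(c^j(t))\rightharpoonup F'(c(t))$ in $L^6$. Therefore
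\[
\mu^j(t)\rightharpoonup\mu(t):=-\Delta c(t)+f'(c(t))
\]
in $L^6$, and hence in $H^1$. By compactness of the trace and dominated convergence, $\mu^j\to\mu$ in $L^2(\Gamma\times J)$.

If $F''$ is replaced by $\min\{F'',L\}$ in the definition of $V^j$, the resulting functions are no larger than $V^j$ and converge uniformly to $\min\{F''(c),L\}$. Using lower semicontinuity and then letting $L\to\infty$, we deduce (\ref{bdd:main}) from (\ref{bdd:universal}).

\medskip
\noindent\textbf{Step 2: The boundary condition.} We have $|R^j|\leq C_L$ where $|\mu^j|\leq L$. By (\ref{bdd:universal}), the integral of $|R^j|$ over the rest of $\Gamma\times J$ is at most $C_J/L$. So the $R^j$ are equi-integrable, and $R^j\to R(c,\mu)$ in $L^1(\Gamma\times J)$ by Vitali's theorem. Thus, for a.e.\ $t$,
\[
\int_\Omega\partial_tc\,\phi+\int_\Omega\nabla\mu\cdot\nabla\phi=\int_\Gamma R(c,\mu)\phi
\]
for all $\phi\in C^1(\bO)$, and by bounded approximation for all $\phi\in H^1\cap L^\infty$. Corollary \ref{cor:bounded} gives $\mu(t)\in H^2$, so $(c,\mu)$ is a strong solution on $J$.

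\medskip
\noindent\textbf{Step 3: The initial condition.} Let $0\leq\zeta\in C_c^\infty(\Omega)$. Then $|\int_\Omega\zeta(c_n-c_{n-1})|\leq C_\zeta\tau Y_n^{1/2}$. Integrating by parts and using $f''\geq-2\omega$ and Lemma \ref{lem:coercive}, we also have
\begin{align*}
\frac1{2\tau}\int_\Omega\zeta(c_n^2-c_{n-1}^2)&\leq-\int_\Omega\zeta\nabla c_n\cdot\nabla\mu_n-\int_\Omega c_n\nabla\zeta\cdot\nabla\mu_n\\
&\leq C_\zeta\big(\|\Delta c_n\|_2\|\nabla c_n\|_2+\|\nabla c_n\|_2^2+\|\nabla\mu_n\|_2\big)\leq C_\zeta Y_n^{1/2}.
\end{align*}
We sum, use (\ref{bdd:universal}), and pass to the limit. For $t\leq1$ this gives
\[
\Big|\int_\Omega\zeta(c(t)-c_0)\Big|\leq C_\zeta t^{1/4},\qquad\int_\Omega\zeta c(t)^2\leq\int_\Omega\zeta c_0^2+C_\zeta t^{1/4}.
\]
As $0\leq c\leq1$, the first bound shows that $c(t)\rightharpoonup c_0$ in $L^2$. The second then shows that $\int_\Omega\zeta(c(t)-c_0)^2\to0$, so the convergence is strong.

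If $c_0\in H^1$, then $I[c_0^j]\to I[c_0]$, and (\ref{bdd:first}) gives $I[c(t)]\leq I[c_0]+Ct$. Hence $\limsup_{t\to0}\|\nabla c(t)\|_2\leq\|\nabla c_0\|_2$, and $c(t)\to c_0$ in $H^1$.

If (\ref{ass:regular}) holds, the $c_0^j$ are uniformly separated, and $\Delta c_0^j=(1-2/j)P_{1/j}\Delta c_0$ is bounded in $H^1\cap L^\infty$. So $Y_0$ is bounded independently of $j$. By (\ref{bdd:first}) and (\ref{bdd:second}), so are $\max_{n\tau\leq T}Y_n$ and $\tau\sum_{n\tau\leq T}D_n$ for each fixed $T$. Steps 1 and 2 then apply with $J=[0,T]$.
\end{proof}

\section{Separated Solutions}\label{sec:separated}

Here we prove a stability estimate around a separated solution by the relative energy method (see \cite{Dafermos}). It gives uniqueness and, when applied to time translates, smoothness.

\begin{prop}\label{prop:stability}
Let $(\bar c,\bar\mu)$ be a strong solution on $J=[t_1,t_2]$ with $\bar c(t)$ separated for all $t\in J$. There are $\rho,C>0$, depending on $(\bar c,\bar\mu)$, with the following property. Let $t\in(t_1,t_2]$, and let $(c,\mu)$ be a strong solution on each compact subinterval of $(t_1,t]$, with $c\in C([t_1,t];H^1)$ and $\|c-\bar c\|_{H^1}\leq\rho$ on $[t_1,t]$. Then
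\[
\|c(t)-\bar c(t)\|_{H^1}\leq C\|c(t_1)-\bar c(t_1)\|_{H^1}.
\]
\end{prop}
\begin{proof}
In this proof, constants may depend on $(\bar c,\bar\mu)$. Choose $\epsilon>0$ with $2\epsilon\leq\bar c\leq1-2\epsilon$, and set
\[
d:=c-\bar c,\qquad p:=F'(c)-F'(\bar c),\qquad\xi:=-\Delta d+p=\mu-\bar\mu+2\omega d,\qquad\bar w:=\partial_t\bar c.
\]
Define
\[
\mathcal E:=\int_\Omega\Big(\frac12|\nabla d|^2+F(c)-F(\bar c)-F'(\bar c)d\Big).
\]
Distinguishing the cases $|d|\leq\epsilon$ and $|d|>\epsilon$, we see that $\mathcal E$ is comparable to $\|d\|_{H^1}^2$ and that $|p-F''(\bar c)d|\leq C|p||d|$. Locally in time, $F'(c)$ and $\partial_tc$ are square integrable, so the chain rule applies to $\int_\Omega F(c)$. It gives
\begin{equation}\label{eqn:relative}
\mathcal E'=\int_\Omega\xi\,\partial_td+\int_\Omega(p-F''(\bar c)d)\bar w\leq\int_\Omega\xi\,\partial_td+C\|p\|_2\|d\|_{H^1}\|\bar w\|_{H^1}.
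\end{equation}
We estimate the right-hand side at times which are good for both solutions.

\medskip
\noindent\textbf{Step 1: The bulk terms.} Let $\phi:=\operatorname{sgn}(F'(c))(|F'(c)|-F'(1-\epsilon))^+$. Then $|p|\leq C|d|+|\phi|$, and $\phi$ vanishes outside $B:=\{|d|\geq\epsilon\}$. We test the identity $-\Delta c+F'(c)=\xi-\Delta\bar c+F'(\bar c)$ with $\phi$, which is a nondecreasing function of $c$. This gives
\[
\|\phi\|_2\leq\|\xi-\Delta\bar c+F'(\bar c)\|_{L^2(B)}\leq|B|^{1/3}(\|\xi\|_6+C).
\]
Since $|B|^{1/3}\leq\|d\|_3/\epsilon$, we find $\|p\|_2\leq C\|d\|_{H^1}(1+\|\xi\|_{H^1})$. Moreover $\int_\Omega\xi=\int_\Omega p$, so $\|\xi\|_{H^1}\leq C(\|\nabla\xi\|_2+\|p\|_2)$. For small $\rho$, these inequalities yield
\begin{equation}\label{bdd:xi}
\|p\|_2+\|\xi\|_{H^1}\leq C(\|\nabla\xi\|_2+\|d\|_{H^1}).
\end{equation}

\noindent\textbf{Step 2: The boundary term.} We claim that
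\begin{equation}\label{bdd:expTrace}
\|e^{\beta|\bar\mu|}\|_{L^\infty(\Gamma)}\leq C(1+\|\bar w\|_{H^1}).
\end{equation}
Let $\psi$ solve $\Delta\psi=\bar w$ with $\psi=0$ on $\Gamma$, so that $G:=\|\nabla\psi\|_\infty\leq C\|\bar w\|_6$. The harmonic function $h:=\bar\mu-\psi$ equals $\bar\mu$ on $\Gamma$ and satisfies $\partial_\nu h=R(\bar c,h)-\partial_\nu\psi$. Define $k>0$ by $\min\{a,2\epsilon b\}e^{\beta k}=a+b+G+1$. Then $\pm\partial_\nu h\leq-1$ where $\pm h>k$. Testing with $(\pm h-k)^+$ shows that $|h|\leq k$, which proves (\ref{bdd:expTrace}).

Since $R$ is decreasing in its second argument, on $\Gamma$ we have
\[
\xi\big(R(c,\mu)-R(\bar c,\bar\mu)\big)\leq\xi\big(R(c,\bar\mu-2\omega d)-R(\bar c,\bar\mu)\big)\leq Ce^{\beta|\bar\mu|}|\xi||d|.
\]
As $\partial_td=\Delta(\xi-2\omega d)$, integration by parts and (\ref{bdd:expTrace}) give
\[
\int_\Omega\xi\,\partial_td\leq-\|\nabla\xi\|_2^2+C(1+\|\bar w\|_{H^1})\|\xi\|_{H^1}\|d\|_{H^1}.
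\]
With (\ref{eqn:relative}), (\ref{bdd:xi}), and Young's inequality, we conclude that $\mathcal E'\leq C(1+\|\bar w\|_{H^1}^2)\mathcal E$. The coefficient is integrable on $J$, and $\mathcal E$ is continuous at $t_1$. Gronwall's lemma finishes the proof.
\end{proof}

\begin{prop}\label{prop:smooth}
If $(c,\mu)$ is a global strong solution, $t_0>0$, and $c(t_0)$ is separated, then $c$ and $\mu$ are of class $C^\infty$ on $\bO\times J$ for some open interval $J\ni t_0$.
\end{prop}
\begin{proof}
By continuity, $c$ is separated on an interval $[t_1,t_2]$ with $t_0\in J:=(t_1,t_2)$. We may choose $t_1>0$ to be a point of differentiability of $t\mapsto c(t)\in H^1$. Applying Proposition \ref{prop:stability} to $c$ and its small time translates gives $\partial_tc\in L^\infty(J;H^1)$. By Corollary \ref{cor:bounded}, $\mu\in L^\infty(J;W^{2,6})$. As $c$ is separated, elliptic regularity gives $c\in L^\infty(J;W^{4,6})$. Thus $c(t)$ is bounded in $C^{3,1/2}(\bO)$ and is Lipschitz in time with values in $L^6$. By the Gagliardo-Nirenberg inequality,
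\[
\|\nabla^k(c(t)-c(t'))\|_\infty\leq C_J|t-t'|^{(7/2-k)/4},\qquad k=0,1,2,3,
\]
with $C_J$ depending on the solution. So $c$ belongs to the parabolic space $C^{l,l/4}$ with $l=7/2$.

Suppose that $c\in C^{l,l/4}$ locally in $J$, for a noninteger $l\geq7/2$. For $\zeta\in C_c^\infty(J)$, the function $u:=\zeta c$ satisfies
\[
\partial_tu+\Delta^2u=\zeta\Delta f'(c)+\zeta'c,\qquad\partial_\nu u=0,\qquad\partial_\nu\Delta u=-\zeta R(c,-\Delta c+f'(c)).
\]
The data belong to $C^{l-2,(l-2)/4}$, so Theorem \ref{thm:schauder} gives $u\in C^{l+1,(l+1)/4}$. The result follows by induction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to find the times at which a solution is separated. In dimension $2$, the $H^1$ bound on $\mu$ is enough. In dimension $3$, we compare the size of $\mu$ at two nearby times.

\begin{lem}\label{lem:step}
For each $\Lambda>0$ there are $\eta\in(0,1)$ and $M_*>0$ with the following property. Let $t'<t$ be good times of a strong solution, with $\|\mu(t)\|_{H^1}\leq\Lambda$, and set
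\[
W:=(1+D(t))^{1/2},\qquad\delta:=\int_{t'}^tD^{1/2}.
\]
If $W^{5/3}\delta\leq\eta$, then $\|\mu(t)\|_\infty\leq\max\{M_*,\|\mu(t')\|_\infty+3\}$.
\end{lem}
\begin{proof}
Write $c,\mu,w$ for $c(t),\mu(t),\partial_tc(t)$, and $c',\mu'$ for $c(t'),\mu(t')$. Set $d:=c-c'$ and $M:=\|\mu\|_\infty$, and note that $\|w\|_6\leq CW$. Suppose that $M>\max\{M_*,\|\mu'\|_\infty+3\}$. Constants may depend on $\Lambda$, but not on $\eta$ or $M_*$, and we enlarge $M_*$ finitely many times. The only property of $R$ used below is (\ref{bdd:sign}). This property, the equations, and $D$ are invariant under $(c,\mu)\mapsto(1-c,-\mu)$, so we may assume that $\max\mu=M$.

\medskip
\noindent\textbf{Step 1: Two subsolutions.} For large $M_*$, the set $B:=\{x\in\Omega:\mu\leq M/2\}$ has measure at least $|\Omega|/2$. Let $\psi$ solve
\[
\Delta\psi=\frac{|\Gamma|}{|B|}1_B,\qquad\partial_\nu\psi=1,\qquad\min\psi=0.
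\]
Then $0\leq\psi\leq C$, so $u:=\mu-(a+b)e^{-\beta M/2}\psi$ satisfies $\mu-1\leq u\leq\mu$ for large $M_*$. On $\{u>M/2\}$ we have $\Delta u=w$ and, by (\ref{bdd:sign}), $\partial_\nu u\leq0$. Hence Lemma \ref{lem:kato} applies, with $H\leq CW$, to the continuous functions
\[
U:=(u-M/2)^+,\qquad v:=(u-\max u+1)^+.
\]
We have $0\leq v\leq1$, $\max v=1$, and $v=0$ on $B$. On $\{v>0\}$ we have $\mu\geq u>M-2$, and so $\mu-\mu'\geq1$. Applying (\ref{bdd:meanValue}) to $U$ with $r=1$ gives $M\leq CW$. Therefore $s:=W^{-4/3}\leq1$ satisfies $Ms\leq CM^{-1/3}\leq1$.

\medskip
\noindent\textbf{Step 2: Comparison of $c$ and $c'$.} We show that $c'\geq c/2$ on $\{v>0\}$. Let $v(x)>0$ and $0<r\leq s$. Since $U(x)>M/2-2$, estimate (\ref{bdd:meanValue}) gives $P_rU(x)\geq M/2-C$. Considering the sets $\{U>0\}$ and $\{U=0\}$ separately, we see that $M-\mu\leq4(M/2-U)$ in $\Omega$. Thus
\[
P_r\mu(x)\geq M-C\geq M/2+\omega.
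\]
We have $f'(c)\leq\omega$ where $c\leq1/2$. Elsewhere, $f'(c)\leq F'(c)\leq M+\omega$ by Lemma \ref{lem:Lp}. So $-\Delta c+2Mc\geq\mu-\omega$ in $\Omega$, and
\begin{equation}\label{bdd:cLower}
c(x)=e^{-2Ms}P_sc(x)+\int_0^se^{-2Mr}P_r(-\Delta c+2Mc)(x)\,dr\geq\frac{1-e^{-2Ms}}4\geq\frac{Ms}5.
\end{equation}
On the other hand, Lemma \ref{lem:Lp} gives $\|\Delta d\|_\infty\leq4(M+\omega)\leq5M$, and (\ref{bdd:increments}) gives $\|d\|_6\leq C\delta\leq Cs^{5/4}$. With $r=s/100$,
\[
\|d\|_\infty\leq\|P_rd\|_\infty+r\|\Delta d\|_\infty\leq Cs+\frac{Ms}{20}\leq\frac{Ms}{10}.
\]
Together with (\ref{bdd:cLower}), this proves the assertion.

\medskip
\noindent\textbf{Step 3: An energy estimate for $v$.} By Step 2 and the inequality $\log y\leq2(\sqrt y-1)$, on $\{v>0\}$ we have
\[
F'(c)-F'(c')=\theta\log\frac c{c'}+\theta\log\frac{1-c'}{1-c}\leq C\sqrt{F''(c)}\,Z,
\]
where $Z:=|\sqrt c-\sqrt{c'}|+|\sqrt{1-c}-\sqrt{1-c'}|$. By (\ref{bdd:increments}), $\|Z\|_2+\|d\|_{H^1}\leq C\delta$. On the same set, it follows that
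\[
1\leq\mu-\mu'\leq-\Delta d+2\omega|d|+C\sqrt{F''(c)}\,Z.
\]
For $\lambda>0$, we multiply by $\phi:=\min\{|w|,\lambda v\}\in H^1$ and integrate. Since $\phi\leq|w|$ and $\|\nabla\phi\|_2\leq W+\lambda\|\nabla v\|_2$, we obtain
\[
\int_\Omega\phi\leq C\delta(W+\lambda\|\nabla v\|_2).
\]
As $0\leq v\leq1$, we have $|w|v\leq\phi$ where $|w|\leq\lambda$, and $|w|v\leq\lambda^{-5}w^6$ elsewhere. Taking $v$ as the test function in (\ref{bdd:kato}), we find
\[
\|\nabla v\|_2^2\leq\int_\Omega|w|v\leq C\delta(W+\lambda\|\nabla v\|_2)+C\lambda^{-5}W^6.
\]
Choose $\lambda:=\eta^{-1/5}W^{4/3}$. By Young's inequality and $\delta\leq\eta W^{-5/3}$,
\[
\|\nabla v\|_2^2\leq C(\delta W+\delta^2\lambda^2+\lambda^{-5}W^6)\leq C\eta W^{-2/3}.
\]
Since $v$ vanishes on half of $\Omega$, this gives $\|v\|_6\leq C\eta^{1/2}W^{-1/3}$. Finally, (\ref{bdd:meanValue}) with $r=\eta^{1/2}s$ yields
\[
1=\max v\leq Cr^{-1/4}\eta^{1/2}W^{-1/3}+Cr^{3/4}W\leq C\eta^{3/8}.
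\]
This is a contradiction if $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(c,\mu)$ be the solution from Theorem \ref{thm:existence}, which satisfies (i). Define
\[
S:=\{t>0:c(t)\text{ is not separated}\}.
\]
This set is relatively closed because $c$ is continuous. By Proposition \ref{prop:smooth}, the solution is smooth at all positive times outside $S$.

\medskip
\noindent\textbf{Step 1: $\boldsymbol{N=2}$.} As in \cite{GGM}, \cite{MZ}, we use exponential integrability. Fix $t_0>0$ and let $t\geq t_0$. By Lemma \ref{lem:Lp}, (\ref{bdd:main}), and Trudinger's inequality $\|\mu\|_p\leq C\sqrt p\,\|\mu\|_{H^1}$, we have $\|F'(c(t))\|_p\leq C_{t_0}\sqrt p$ for $p\geq2$. Summing the exponential series and using (\ref{bdd:minF}), we get
\[
\int_\Omega\min\{c(t),1-c(t)\}^{-3}\leq8\int_\Omega e^{3|F'(c(t))|/\theta}\leq C_{t_0}.
\]
Also $\|\nabla c(t)\|_\infty\leq C_{t_0}$. If $\min\{c(t),1-c(t)\}\leq\epsilon$ at a point of $\bO$, then it is at most $2\epsilon$ on a set of measure at least $\epsilon^2/C_{t_0}$. This forces $1/\epsilon\leq C_{t_0}$ and proves (ii) for $N=2$.

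\medskip
\noindent\textbf{Step 2: $\boldsymbol{N=3}$.} Since $1+D$ is locally integrable, a standard density theorem (see \cite[Section 2.4.3]{EG}) shows that
\begin{equation}\label{eqn:density}
\lim_{r\to0}r^{-1/4}\int_{t_0-r}^{t_0}(1+D)=0
\end{equation}
for all $t_0>0$ outside a set of zero $\mathcal H^{1/4}$ measure. We fix such a $t_0$ and prove that $t_0\notin S$. Constants in this step may depend on $t_0$ and on the solution.

Choose $L\geq2$ with $L^{1/4}>e^{3/\theta}$, and let $r_j:=L^{-j}$. By (\ref{eqn:density}), for large $j$ there are good times $t_j\in(t_0-r_j,t_0-r_j/2)$ with $1+D(t_j)=o(r_j^{-3/4})$. By the Cauchy-Schwarz inequality, $\int_{t_{j-1}}^{t_0}D^{1/2}=o(r_j^{5/8})$. Hence
\[
(1+D(t_j))^{5/6}\int_{t_{j-1}}^{t_j}D^{1/2}\to0.
\]
So Lemma \ref{lem:step} applies to $t_{j-1}<t_j$ for all large $j$, with a fixed $\Lambda$, and gives $\|\mu(t_j)\|_\infty\leq3j+C$. By Lemma \ref{lem:Lp} and (\ref{bdd:minF}),
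\[
\min\{c(t_j),1-c(t_j)\}\geq C^{-1}e^{-3j/\theta}\quad\text{on }\bO.
\]
Meanwhile, Agmon's inequality, (\ref{bdd:main}), and (\ref{bdd:increments}) give
\[
\|c(t_0)-c(t_j)\|_\infty\leq C\|c(t_0)-c(t_j)\|_{H^1}^{1/2}\|c(t_0)-c(t_j)\|_{H^2}^{1/2}\leq CL^{-j/4}.
\]
By the choice of $L$, taking $j$ large shows that $c(t_0)$ is separated. This proves (ii) for $N=3$.

\medskip
\noindent\textbf{Step 3: Uniqueness.} The first assertion of (iii) is part of Theorem \ref{thm:existence}. Under (\ref{ass:regular}), $c$ is a strong solution on each interval $[0,T]$. It is thus continuous on $\bO\times[0,\infty)$, and $T_*>0$. Let $T<T_*$, and let $\tilde c\in C([0,\infty);H^1)$ be another global strong solution with datum $c_0$. By Proposition \ref{prop:stability}, $\tilde c=c$ on every interval $[0,t]\subset[0,T]$ on which $\|\tilde c-c\|_{H^1}\leq\rho$. By continuity this norm never reaches $\rho$, so $\tilde c=c$ on $[0,T]$.
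\end{proof}

\section{A Priori Estimate: Proof of Theorem \ref{thm:boundary}}\label{sec:apriori}

The computation sketched in the introduction needs two corrections.
\begin{itemize}
\item The insertion term $ae^{-\beta\mu}$ has the wrong sign and is not small after division by $c$. We remove it by replacing $\mu$ with $\mu-\chi$.
\item Near $c=1$, a large value of $\mu$ may be balanced by $F'(c)$ rather than by $-\Delta c$. There we switch to a second function, which does not involve $c$, and control the error by $\int_\Omega(w^-)^2/(1-c)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
Set $m:=(\mu-\chi)^+$, $C_0:=\|\Delta\chi\|_\infty$, and $\tilde w:=w-C_0$. On $\{m>0\}$ we have $\mu>0$, and therefore
\begin{equation}\label{bdd:m}
\Delta m\geq\tilde w\quad\text{in }\Omega\cap\{m>0\},\qquad\partial_\nu m\leq-\sigma bge^{\beta\mu}\quad\text{on }\Gamma\cap\{m>0\}.
\end{equation}
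Define
\[
Q_1:=\frac{m^2}{2g},\qquad Q_2:=q(m),\quad\text{where }q(r):=\frac{r^2}2\big(1+e^{-r/(2\theta)}\big),\qquad Q:=\max\{Q_1,Q_2\}.
\]
The functions $Q_1$ and $Q_2$ have Lipschitz gradients on $\bO$. These gradients vanish on $\{m=0\}$, so the Laplacians vanish a.e.\ there. We divide $\{m>0\}\subset\bO$ into
\[
E_1:=\{Q_1>Q_2\}=\{m>0,\ F'(g)<m/2\},\qquad E_2:=\{m>0,\ F'(g)\geq m/2\}.
\]

\noindent\textbf{Step 1: The set $E_1$.} With $z:=m/g$, we have $\nabla Q_1=z\nabla m-\frac12z^2\nabla g$ and
\[
\Delta Q_1=z\Delta m-\tfrac12z^2\Delta g+g|\nabla z|^2.
\]
Since $c\leq g$ and $\chi\geq\omega$, on $E_1$ we have $\mu-f'(c)\geq m-F'(g)\geq m/2$. Hence $-\Delta g=(1-\varepsilon)(\mu-f'(c))\geq m/4$. Using (\ref{bdd:m}), $Q_1=zm/2$, and $\partial_\nu g=0$, we obtain
\begin{equation}\label{bdd:Q1}
\Delta Q_1\geq z(\tilde w+Q/4)\quad\text{in }\Omega\cap E_1,\qquad\partial_\nu Q_1\leq-\sigma bme^{\beta\mu}\quad\text{on }\Gamma\cap E_1.
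\end{equation}

\noindent\textbf{Step 2: The set $E_2$.} For $r\geq0$ and $y:=r/(2\theta)$,
\[
q'(r)=r\big(1+e^{-y}(1-y/2)\big)\in[r/2,2r],\qquad q''(r)=1+e^{-y}(1-2y+y^2/2)\geq0.
\]
On $E_2$ we have $g\geq1/2$. So (\ref{bdd:m}) gives
\begin{equation}\label{bdd:Q2}
\Delta Q_2\geq-2m\tilde w^-\quad\text{in }\Omega\cap E_2,\qquad\partial_\nu Q_2\leq-\frac{\sigma b}4me^{\beta\mu}\quad\text{on }\Gamma\cap E_2.
\end{equation}
Moreover $1-c\leq2(1-g)\leq2e^{-m/(2\theta)}$ on $E_2$, so that
\begin{equation}\label{bdd:E2}
m^6(1-c)\leq C\quad\text{on }E_2.
\end{equation}

\noindent\textbf{Step 3: The test function.} Let $\phi:=(\tilde w+Q/4)^+$, which is Lipschitz. Write $Q=Q_2+(Q_1-Q_2)^+$. Green's formula for $Q_2$ and (\ref{bdd:kato}) for $u=Q_1-Q_2$ give
\[
\int_\Omega\nabla Q\cdot\nabla\phi\leq\sum_{i=1}^2\Big(-\int_{\Omega\cap E_i}\phi\,\Delta Q_i+\int_{\Gamma\cap E_i}\phi\,\partial_\nu Q_i\Big).
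\]
On the left-hand side,
\[
\nabla Q\cdot\nabla\phi=1_{\{\phi>0\}}\Big(\nabla Q\cdot\nabla w+\frac14|\nabla Q|^2\Big)\geq-|\nabla w|^2.
\]
By (\ref{bdd:Q1}), $\phi\Delta Q_1\geq z\phi^2\geq0$ in $\Omega\cap E_1$. At points of $E_2$ where $\tilde w<0$, we have $\phi\leq Q_2/4\leq m^2/4$. Thus (\ref{bdd:Q2}) and (\ref{bdd:E2}) show that, in $\Omega\cap E_2$,
\[
-\phi\,\Delta Q_2\leq m^3(w^-+C_0)\leq\frac{(w^-)^2}{1-c}+C(1+m^3).
\]
Inserting these bounds and the boundary inequalities in (\ref{bdd:Q1}) and (\ref{bdd:Q2}), we arrive at
\begin{equation}\label{bdd:key}
\frac{\sigma b}4\int_\Gamma me^{\beta\mu}\phi\leq\int_\Omega\Big(|\nabla w|^2+\frac{(w^-)^2}{1-c}\Big)+C\big(1+\|\mu\|_3^3\big).
\end{equation}

\noindent\textbf{Step 4: Absorption.} Choose $L$ so large that $L^2\geq8C_0$ and $4/(\sigma bL)\leq\lambda/2$. On $\{m\geq L\}$ we have $Q/4\geq m^2/8\geq C_0$, and so $\phi\geq w^+$. By (\ref{bdd:key}),
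\[
\int_{\Gamma\cap\{m\geq L\}}e^{\beta\mu}w^+\leq\frac\lambda2\int_\Omega\Big(|\nabla w|^2+\frac{(w^-)^2}{1-c}\Big)+C_\lambda\big(1+\|\mu\|_{H^1}^3\big).
\]
On $\{m<L\}$ we have $e^{\beta\mu}\leq C_L$. The trace inequality and (\ref{bdd:ehrling}) then give
\[
\int_{\Gamma\cap\{m<L\}}e^{\beta\mu}w^+\leq C_L\|w\|_{H^1}\leq\frac\lambda2\|\nabla w\|_2^2+C_{\lambda,L}\big(1+\|\nabla\mu\|_2^2\big).
\]
Adding the last two inequalities proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} H. Abels and M. Wilke, \emph{Convergence to equilibrium for the Cahn-Hilliard equation with a logarithmic free energy}, Nonlinear Anal. \textbf{67} (2007), 3176--3193.

\bibitem{Bazant} M. Z. Bazant, \emph{Theory of chemical kinetics and charge transfer based on nonequilibrium thermodynamics}, Acc. Chem. Res. \textbf{46} (2013), 1144--1160.

\bibitem{CGGGR} M. Conti, P. Galimberti, S. Gatti, A. Giorgini, and G. Ricchi, \emph{On the dynamics of an unconstrained phase-field approximation of the Cahn-Hilliard equation}, arXiv:2611.40071.

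\bibitem{Dafermos} C. M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Rational Mech. Anal. \textbf{70} (1979), 167--179.

\bibitem{Davies} E. B. Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.

\bibitem{EL} C. M. Elliott and S. Luckhaus, \emph{A generalised diffusion equation for phase separation of a multi-component mixture with interfacial free energy}, IMA Preprint 887, 1991.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{GGG} C. G. Gal, A. Giorgini, and M. Grasselli, \emph{The separation property for 2D Cahn-Hilliard equations: Local, nonlocal and fractional energy cases}, Discrete Contin. Dyn. Syst. \textbf{43} (2023), 2270--2304.

\bibitem{GKW} H. Garcke, P. Knopf, and J. Wittmann, \emph{The anisotropic Cahn-Hilliard equation: regularity theory and strict separation properties}, arXiv:2305.18255.

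\bibitem{GGM} A. Giorgini, M. Grasselli, and A. Miranville, \emph{The Cahn-Hilliard-Oono equation with singular potential}, Math. Models Methods Appl. Sci. \textbf{27} (2017), 2485--2510.

\bibitem{KR} C. Kraus and A. Roggensack, \emph{Existence of weak solutions for the Cahn-Hilliard reaction model including elastic effects and damage}, J. Partial Differ. Equ. \textbf{30} (2017), 111--145.

\bibitem{LS} T. Laux and K. Stinson, \emph{Sharp interface limit of the Cahn-Hilliard reaction model for lithium-ion batteries}, arXiv:2209.07380.

\bibitem{Leray} J. Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. \textbf{63} (1934), 193--248.

\bibitem{MZ} A. Miranville and S. Zelik, \emph{Robust exponential attractors for Cahn-Hilliard type equations with singular potentials}, Math. Methods Appl. Sci. \textbf{27} (2004), 545--582.

\bibitem{Scheffer} V. Scheffer, \emph{Turbulence and Hausdorff dimension}, Turbulence and Navier-Stokes equations, Lecture Notes in Math., vol. 565, Springer, 1976, pp. 174--183.

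\bibitem{SW} G. Schimperna and H. Wu, \emph{On a class of sixth-order Cahn-Hilliard type equations with logarithmic potential}, arXiv:1909.01816.

\bibitem{SCB} G. K. Singh, G. Ceder, and M. Z. Bazant, \emph{Intercalation dynamics in rechargeable battery materials: General theory and phase-transformation waves in LiFePO$_4$}, Electrochim. Acta \textbf{53} (2008), 7599--7613.

\bibitem{Solonnikov} V. A. Solonnikov, \emph{On boundary value problems for linear parabolic systems of differential equations of general form}, Trudy Mat. Inst. Steklov. \textbf{83} (1965), 3--163.

\bibitem{Stinson} K. Stinson, \emph{Existence for a Cahn-Hilliard model for lithium-ion batteries with exponential-growth boundary conditions}, arXiv:2010.08533.

\bibitem{ZB} Y. Zeng and M. Z. Bazant, \emph{Phase separation dynamics in isotropic ion-intercalation particles}, SIAM J. Appl. Math. \textbf{74} (2014), 980--1004.

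\end{thebibliography}

\end{document}
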